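\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\jk}{\langle k\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title{On the long-time dynamics of the mean-field polaron in the weak-coupling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the mean-field polaron in the singular limit $\eps\to0$, which leads to the Choquard equation. We prove that every dispersive solution of the Choquard equation approximates the polaron dynamics uniformly for all times $t\ge0$, up to a slowly varying phase. Without this phase the error grows at most like $\log t$. The initial polarization may be any state of finite energy. The error is of order $\eps^{1/2}$ in general, of order $\eps$ for regular unprepared data, and of order $\eps^2$ for well-prepared data. The last two rates are optimal, and the phase cannot be omitted.
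\end{abstract}

\section{Introduction}

The mean-field polaron \cite{BNRS} consists of an electron and the polarization that it induces in a dielectric crystal. The wave function $u(t,x)\in\mathbb{C}$ and the polarization potential $v(t,x)\in\R$, $x\in\R^3$, obey the Landau--Pekar equations
\begin{align}
i\partial_t u&=-\Delta u+vu, \label{p1}\\
\eps^2\partial_t^2v&=-v+\Delta^{-1}|u|^2, \label{p2}
\end{align}
where $\Delta^{-1}g=\gamma*g$ with $\gamma(x)=-(4\pi|x|)^{-1}$, and $1/\eps$ is the phonon frequency. Setting $\eps=0$ gives the Choquard equation
\begin{equation}\label{ch}
i\partial_tU=-\Delta U+VU,\qquad V=\Delta^{-1}|U|^2 .
\end{equation}
The deviation of the medium from the state predicted by \eqref{ch} is measured by
\[
Z:=v-V+i\eps\,\partial_tv .
\]

Griesemer, Schmid and Schneider \cite[Theorem~1.1]{GSS} justified this limit on bounded time intervals for well-prepared data. Let $U\in C([0,T_0],H^4)$, and write $\norm{f}_Y:=\norm{f}_\infty+\norm{\Delta f}_{L^1\cap L^2}$. They showed that $\norm{u-U}_{H^2}+\norm{v-V}_Y=O(\eps)$ on $[0,T_0]$, provided that $\norm{u(0)-U(0)}_{H^2}+\norm{Z(0)}_Y=O(\eps)$.

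Our aim is to remove both the restriction on the time interval and the preparation of the medium, and to find the true order of the error. Let $\Sigma:=\{f\in H^4:|x|^4f\in L^2\}$. We call a solution $U\in C([0,\infty),H^4)$ of \eqref{ch} \emph{dispersive} if
\[
U(0)\in\Sigma\qquad\text{and}\qquad\sup_{t\ge0}\,(1+t)^{3/2}\norm{U(t)}_\infty<\infty .
\]
All data that are small in $\Sigma$ give dispersive solutions, and so do suitable data of arbitrarily large mass (Proposition~\ref{prop:disp}).

\begin{theorem}\label{thm:intro}
Let $U$ be a dispersive solution of \eqref{ch} and let $C_1>0$. There is $C_2>0$ with the following property. Let $\eps\in(0,1]$, and let $u,v$ solve \eqref{p1}--\eqref{p2} with
\[
\norm{u(0)}_{H^1}+\norm{\nabla Z(0)}_2\le C_1,\qquad\norm{u(0)-U(0)}_2\le C_1\eps^p,
\]
where one of the following holds:
\begin{itemize}
\item[(a)] $p=1/2$;
\item[(b)] $p=1$ and $\norm{\nabla Z(0)}_{H^1}\le C_1$;
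\item[(c)] $p=2$ and $\norm{\nabla Z(0)}_{H^1}\le C_1\eps$.
\end{itemize}
Then there is a real function $\chi$ with $\norm{\nabla\chi(t)}_\infty\le C_2\eps^p(1+t)^{-3/5}$ such that, for all $t\ge0$,
\begin{align*}
\norm{u(t)-e^{i\chi(t)}U(t)}_2+\big\||u(t)|^2-|U(t)|^2\big\|_1&\le C_2\eps^p,\\
\norm{u(t)-U(t)}_2&\le C_2\eps^p\log(2+t).
\end{align*}
\end{theorem}

This is a special case of Theorem~\ref{thm:main}, which also bounds the errors of $u$ and $v$ in the energy norm for all times.

\begin{remark}
{\rm The data of \cite{GSS} fall under (b). They fall under (c) if $u(0)=U(0)$, and then the $L^2$-error is $O(\eps^2)$ on bounded intervals and remains $O(\eps)$ until $t=e^{1/\eps}$. Case (b) also covers an initially unpolarized medium, $v(0)=\partial_tv(0)=0$, in which $v$ performs fast oscillations of order one. The rates in (b) and (c) are optimal, and $\chi$ is needed for a bound that is uniform in time (Proposition~\ref{prop:opt}).}
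\end{remark}

\begin{remark}
{\rm On a bounded interval no dispersion is required: the same estimates hold with $\chi=0$ for every $U\in C([0,T_0],H^4)$. For such $U$ we also prove an estimate in the stronger norms of \cite{GSS}. That result, Theorem~\ref{thm:strong}, contains \cite[Theorem~1.1]{GSS} and extends it to unprepared data.}
\end{remark}

There are two obstacles to an estimate for all times. First, \eqref{p2} has neither dispersion nor damping, so oscillations of the medium need never decay. Second, the Coulomb interaction has long range, and a direct Gronwall argument loses a power of $t$. We do not prove any decay of $u$ or $v$. Instead we multiply $U$ by two phase factors built from the true solution. One absorbs the oscillations of the medium at wave numbers below $\eps^{-1/2}$, and the other absorbs the long-range part of the difference of the Coulomb potentials. Mass and energy conservation, together with the decay of $U$, then make the residual integrable in time.

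The closest earlier work is \cite{GSS}, from which we take the integration by parts in time in the field equation. Baumstark, Schneider, Schratz and Zimmermann \cite{BSSZ} proved an abstract approximation theorem for a class of systems containing \eqref{p1}--\eqref{p2}. We know of no earlier result on this limit that is uniform in time. Rates of first and second order, depending on the preparation of the data, are familiar from the subsonic limit of the Zakharov system \cite{OT,JSW}. Uniform-in-time estimates for the nonrelativistic limit of the Klein--Gordon--Schr\"odinger system are given in \cite{LZ}. In both of these systems the fast field disperses. Our first phase is a gauge transformation in the spirit of the Gross transformation \cite{Gross}. The second is a variant of Dollard's correction \cite{Dollard}, used for the Hartree equation by Hayashi and Naumkin \cite{HN}. Placing all regularity and decay on the limiting solution is an idea from the theory of mean-field limits \cite{KP,Lee}.

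We write $\norm{\cdot}_p$ for the norm of $L^p(\R^3)$, $\widehat f(k)$ for the unitary Fourier transform, and $\jk:=(1+|k|^2)^{1/2}$. Throughout, $0<\eps\le1$. Constants $C$ may depend on $U$, on the bounds assumed for the data and, on a bounded interval, on $T_0$. They never depend on $\eps$ or $t$.

\section{Spaces and operators}

This section collects the estimates for $\Delta^{-1}$ and introduces the $\eps$-dependent norm in which the field is measured. Let $\dot H^1:=\{f\in L^6:\nabla f\in L^2\}$, let $Y:=\Delta^{-1}(L^1\cap L^2)$ with the norm given above, and let
\[
X:=\{f\in\dot H^1:\nabla f\in H^1\},\qquad\norm{f}_X^2:=\norm{|k|\jk\widehat f}_2^2=\norm{\nabla f}_2^2+\norm{\Delta f}_2^2 .
\]

\begin{lemma}\label{lm:basic}
\begin{itemize}
\item[(i)] $\norm{f}_\infty\le C\norm{f}_X$ and $\norm{fg}_{H^2}\le C\norm{f}_X\norm{g}_{H^2}$.
\item[(ii)] $\norm{\Delta^{-1}g}_X+\norm{\Delta^{-1}g}_Y\le C\norm{g}_{L^1\cap L^2}$, so that $Y$ embeds into $X$. Moreover, $\norm{\nabla\Delta^{-1}g}_{H^3}\le C\norm{g}_{L^1\cap H^2}$ and $\norm{\nabla\Delta^{-1}g}_2\le C\norm{g}_{6/5}$.
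\item[(iii)] $\sup_y\norm{\,|\cdot-y|^{-1}g}_2\le C\norm{g}_2^{1/3}\norm{g}_\infty^{2/3}$.
\end{itemize}
\end{lemma}

\begin{proof}
The first bound holds because $(|k|\jk)^{-1}\in L^2$. The second follows from the Leibniz rule and $\norm{\nabla f\cdot\nabla g}_2\le\norm{\nabla f}_6\norm{\nabla g}_3$. For (ii), use $\norm{\widehat g}_\infty\le C\norm{g}_1$ on $|k|\le1$ and Plancherel's theorem on $|k|>1$; the last bound is the dual Sobolev inequality. For (iii), split the integral at $|x-y|=\lambda$ and optimize in $\lambda$.
\end{proof}

Let $P$ be the Fourier projection onto $\{\eps|k|\jk\le1\}$ and $Q:=1-P$. Both commute with complex conjugation. We set
\[
m_\eps(k):=\min\{1,\eps|k|\jk\},\qquad\norm{f}_\eps:=\norm{m_\eps\widehat f}_2,\qquad\norm{f}_{\eps,2}:=\norm{\jk^2m_\eps\widehat f}_2 .
\]

\begin{lemma}\label{lm:eps}
\begin{itemize}
\item[(i)] $\norm{f}_\eps^2=\norm{Qf}_2^2+\eps^2\norm{Pf}_X^2$.
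\item[(ii)] $\norm{f}_\eps\le2\eps^{1/2}\norm{\nabla f}_2$, $\ \norm{f}_\eps\le\eps\norm{f}_X$, and $\norm{\Delta^{-1}g}_\eps\le C\norm{g}_1$.
\item[(iii)] $\eps\norm{f}_X\le\norm{f}_{\eps,2}\le2\norm{f}_X$ and $\norm{f}_{\eps,2}\le\eps\norm{\nabla f}_{H^3}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $m_\eps\le\sqrt2\,\eps|k|$ for $|k|\le1$, and $m_\eps\le(\eps|k|\jk)^{1/2}\le2\eps^{1/2}|k|$ for $|k|\ge1$. Furthermore $m_\eps|k|^{-2}\le m_1|k|^{-2}\in L^2$ and $\eps|k|\jk\le\jk^2m_\eps\le2|k|\jk$. The rest is immediate from the definitions.
\end{proof}

The following commutator estimate will propagate regularity and decay.

\begin{lemma}\label{lm:comm}
If $w\in H^4$, $\Phi=\Delta^{-1}|w|^2$ and $|\alpha|=4$, then
\[
\norm{\partial^\alpha(\Phi w)-\Phi\,\partial^\alpha w}_2\le C(\norm{w}_2+\norm{w}_\infty)^{2/3}\norm{w}_\infty^{4/3}\norm{w}_{H^3}.
\]
\end{lemma}

\begin{proof}
We use Lemma~\ref{lm:basic}~(iii), the boundedness of $\nabla^2\Delta^{-1}$ on $L^q$ for $1<q<\infty$, and $\norm{\nabla w}_4^2\le C\norm{w}_\infty\norm{\nabla^2w}_2$. The terms in the Leibniz rule are bounded by
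\begin{align*}
\norm{\nabla\Phi}_\infty\norm{\nabla^3w}_2&\le C\norm{w}_2^{2/3}\norm{w}_\infty^{4/3}\norm{w}_{H^3},\\
\norm{\nabla^2\Phi}_6\norm{\nabla^2w}_3&\le C\norm{w}_2^{1/3}\norm{w}_\infty^{5/3}\norm{w}_{H^3},\\
\norm{\nabla^3\Phi}_4\norm{\nabla w}_4+\norm{\nabla^4\Phi}_2\norm{w}_\infty&\le C\norm{w}_\infty^2\norm{\nabla^2w}_2 .\qedhere
\end{align*}
\end{proof}

\section{Solvability of the equations and decay}

We begin with the polaron system. In terms of $z:=v+i\eps\partial_tv$ it reads
\begin{equation}\label{first}
i\partial_tu=-\Delta u+(\re z)u,\qquad i\eps\,\partial_tz=\psi,\qquad\psi:=z-\Delta^{-1}|u|^2 .
\end{equation}
Let $\cE(u):=\norm{\nabla u}_2^2-\frac12\norm{\nabla\Delta^{-1}|u|^2}_2^2$. The next theorem is \cite[Lemma~2.1]{FG} with $\eps=\alpha^{-2}$, after a Fourier transform of the field and multiplication of the unknowns by constants. See also \cite[Section~3.1]{Gautier}.

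\begin{theorem}\label{thm:gwp}
For all initial data in $H^1\times\dot H^1$, the system \eqref{first} has a unique solution $(u,z)\in C([0,\infty),H^1\times\dot H^1)$. The mass $\norm{u}_2^2$ and the energy $\cE(u)+\frac12\norm{\nabla\psi}_2^2$ are conserved.
\end{theorem}

These are the solutions meant in Theorem~\ref{thm:intro} and below. Since $\norm{\nabla\Delta^{-1}|u|^2}_2^2\le C\norm{u}_{12/5}^4\le C\norm{u}_2^3\norm{\nabla u}_2$, data that are bounded in $H^1\times\dot H^1$ give
\begin{equation}\label{apriori}
\norm{u(t)}_{H^1}+\norm{\nabla\psi(t)}_2+\norm{v(t)}_6\le C\qquad(t\ge0).
\end{equation}
Solutions of \eqref{p1} and of \eqref{ch} satisfy the continuity equation $\partial_t|u|^2=-\dv j[u]$, where $j[u]:=2\im(\ol u\nabla u)$.

We turn to the Choquard equation. It is locally well posed in $H^4$, and a solution $U\in C(I,H^4)$ satisfies $U\in C^1(I,H^2)\cap C^2(I,L^2)$ and $V\in C^2(I,Y)$; see \cite[Section~3]{GSS}. It conserves $\norm{U}_2$ and $\cE(U)$. If $U(0)\in\Sigma$, then $U\in C(I,\Sigma)$, because $e^{it\Delta}$ is a strongly continuous group on $\Sigma$ and $V(t)$ is a bounded multiplier on $\Sigma$. We abbreviate
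\[
a(t):=\norm{U(t)}_\infty+\norm{\nabla U(t)}_\infty .
\]

\begin{lemma}\label{lm:V}
If $U$ is a solution of \eqref{ch} that is bounded in $H^4$, then $\norm{\partial_tV}_X\le C$ and $\norm{\partial_t^2V}_X\le Ca(t)$.
\end{lemma}

\begin{proof}
By \eqref{ch}, $\partial_tU$ is bounded in $H^2$. So $\partial_tV$ is bounded in $X$, and $\partial_t^2U$ is bounded in $L^2$. The continuity equation gives $\norm{\nabla\partial_t^2V}_2\le\norm{\partial_tj[U]}_2\le Ca(t)$. Moreover,
\[
\norm{\Delta\partial_t^2V}_2\le2\norm{U}_\infty\norm{\partial_t^2U}_2+2\norm{\partial_tU}_4^2,
\]
and $\norm{\partial_tU}_4^2\le C\norm{U}_{W^{2,4}}^2\le C\norm{U}_\infty\norm{U}_{H^4}$ by the Gagliardo--Nirenberg inequality.
\end{proof}

Decay for small data goes back to \cite{HN}. We prove the version that we need.

\begin{proposition}\label{prop:disp}
\begin{itemize}
\item[(i)] For every $B>0$ there is $c_B>0$ such that the following holds. If $T\ge1$ and $f\in\Sigma$ satisfy $\norm{f}_2+\norm{f}_\infty\le B$ and $\norm{f}_{H^4}\le c_BT$, then the solution with $U(0,x)=T^{-3/2}e^{i|x|^2/4T}f(x/T)$ is dispersive.
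\item[(ii)] Let $U$ be dispersive, $\tau:=1+t$ and $J:=x+2i\tau\nabla$. Then
\[
\norm{U(t)}_{H^4}\le C,\qquad\norm{JU(t)}_2+\tau^{3/2}a(t)\le C\log^4(1+\tau).
\]
\end{itemize}
\end{proposition}

Taking $T=1$ in (i) covers all small data. Taking $T$ large covers every $f\in\Sigma$, and hence every mass.

\begin{proof}
Lemma~\ref{lm:comm} and Gronwall's lemma bound $\norm{U(t)}_{H^4}$ in terms of the data, $\sup_{s\le t}\norm{U(s)}_\infty$ and $\int_0^t\norm{U}_\infty^{4/3}ds$. Thus $U$ can be continued as long as $\norm{U}_\infty$ is bounded, and dispersive solutions are bounded in $H^4$.

Let $\tau=T+t$ and write $U(t,x)=\tau^{-3/2}e^{i|x|^2/4\tau}w(\tau,x/\tau)$. Then $w$ is continuous with values in $H^4$, $\norm{w}_2$ is constant, and
\begin{equation}\label{weq}
i\partial_\tau w=-\tau^{-2}\Delta w+\tau^{-1}(\Delta^{-1}|w|^2)w .
\end{equation}
Put $y:=\norm{w}_2+\sum_{|\alpha|=4}\norm{\partial^\alpha w}_2$. As long as $\norm{w}_2+\norm{w}_\infty\le B+1$, Lemma~\ref{lm:comm} and interpolation give
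\[
y(\tau)\le y(T)+C_B\int_T^\tau s^{-1}\norm{w}_2^{1/4}y(s)^{3/4}\,ds,
\]
and therefore
\begin{equation}\label{wH4}
\norm{w(\tau)}_{H^4}\le C_B\norm{w(T)}_{H^4}\big(1+\log(\tau/T)\big)^4 .
\end{equation}
By \eqref{weq} we have $|w(\tau)|\le|w(T)|+\int_T^\tau s^{-2}|\Delta w|\,ds$ pointwise. Hence $\norm{w(\tau)}_\infty\le\norm{f}_\infty+C_B\norm{f}_{H^4}/T$, and (i) follows by a continuity argument.

For (ii), take $T=1$. Then $\norm{w}_\infty$ is bounded by assumption, so \eqref{wH4} holds for all $\tau$. With $g:=e^{-i\tau\Delta}U(t)$ we have $\norm{x^\alpha g}_2=\norm{J^\alpha U}_2=2^{|\alpha|}\norm{\partial^\alpha w}_2$, which bounds $JU$. Finally, the dispersive estimate for $e^{i\tau\Delta}$ and an integration by parts give
\[
\tau^{3/2}\norm{\nabla U}_\infty\le C\norm{\nabla g}_1\le C\norm{\langle x\rangle^2\nabla g}_2\le C\big(\norm{\langle x\rangle^4g}_2+\norm{g}_{H^2}\big)\le C\log^4(1+\tau).\qedhere
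\]
\end{proof}

\section{Approximation error and approximation results}

We treat two situations at once:
\begin{itemize}
\item[(G)] $I=[0,\infty)$ and $U$ is a dispersive solution of \eqref{ch};
\item[(L)] $I=[0,T_0]$ and $U\in C(I,H^4)$ is any solution of \eqref{ch}.
\end{itemize}
From now on $\tau:=1+t$. In both cases $U$ is bounded in $H^4$, and
\begin{equation}\label{decay}
\norm{U(t)}_\infty\le C\tau^{-3/2},\qquad\int_I\tau^{3/7}a(t)\,dt<\infty .
\end{equation}
Let $(u,z)$ solve \eqref{first}, and recall that $Z=z-V$. We assume
\begin{equation}\label{data}
\norm{u(0)}_{H^1}+\norm{\nabla Z(0)}_2\le C_1,
\end{equation}
so that \eqref{apriori} holds. All errors will be bounded in terms of
\[
\mu:=\norm{u(0)-U(0)}_2+\norm{Z(0)}_\eps+\eps^2,\qquad\eps^2\le\mu\le C .
\]

\subsection{Equations and estimates for the error}

Let $\sigma:=|u|^2-|U|^2$ and $h:=\Delta^{-1}\sigma$, so that $Z=\psi+h$ and $v=V+h+\re\psi$. The first phase is
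\[
\theta:=\eps P\im z=\eps P\im\psi,\qquad\text{for which}\qquad\partial_t\theta=-P\re\psi
\]
by \eqref{first}. Lemma~\ref{lm:eps} and \eqref{apriori} give
\begin{equation}\label{theta}
\norm{\theta}_X\le\norm{\psi}_\eps\le C\eps^{1/2},\qquad\norm{\nabla\theta}_2\le C\eps .
\end{equation}
The second phase is $\chi:=0$ in case (L). In case (G) we define
\begin{equation}\label{chi}
\chi(t,x):=-\int_0^t\big(\gamma_s*\sigma(s)\big)\Big(\frac{1+s}{1+t}\,x\Big)\,ds,\qquad
\gamma_t(x):=-\frac1{4\pi}\big(|x|^2+\tau^{8/5}\big)^{-1/2}.
\end{equation}
Then $\partial_t\chi+\tau^{-1}x\cdot\nabla\chi=-\gamma_t*\sigma$. The kernel $\gamma_t$ is the Coulomb kernel smoothed on the length scale $\tau^{4/5}$. We have $|\gamma_t|\le|\gamma|$ and, by scaling,
\begin{equation}\label{kernel}
\norm{\gamma-\gamma_t}_2\le C\tau^{2/5},\qquad\norm{\nabla\gamma_t}_\infty\le C\tau^{-8/5},\qquad\norm{\Delta\gamma_t}_\infty\le C\tau^{-12/5}.
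\end{equation}

We compare $u$ with $A:=e^{iS}U$, where $S:=\theta+\chi$. Note that $A\in C(I,H^2)\cap C^1(I,L^2)$ and $|A|=|U|$. The error $r:=u-A$ solves
\begin{equation}\label{req}
i\partial_tr=-\Delta r+vr-F,\qquad F:=i\partial_tA+\Delta A-vA .
\end{equation}
Using \eqref{ch} and the equation for $\theta$, we find
\begin{equation}\label{res}
e^{-iS}F=-(Q\re\psi)U+2i\nabla\theta\cdot\nabla U+\big(i\Delta S-|\nabla S|^2\big)U+G,
\end{equation}
where $G:=-(\partial_t\chi+h)U+2i\nabla\chi\cdot\nabla U$. In case (L), $G=-hU$. In case (G), the identity $2i\nabla U=\tau^{-1}(JU-xU)$ and the equation for $\chi$ give
\begin{equation}\label{Gterm}
G=\tau^{-1}\nabla\chi\cdot JU-\big((\gamma-\gamma_t)*\sigma\big)U .
\end{equation}
We will apply Gronwall's lemma to the nondecreasing $C^1$-function
\[
R(t):=\mu+\norm{r(0)}_2+\int_0^t\norm{F(s)}_2\,ds .
\]
Since $\psi(0)=Z(0)-h(0)$, Lemma~\ref{lm:eps}~(ii) gives $\norm{\psi(0)}_\eps\le C\mu$. Hence $\norm{\theta(0)}_\infty\le C\mu$ and $R(0)\le C\mu$.

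\begin{proposition}\label{prop:el}
For all $t\in I$,
\begin{gather}
\norm{r(t)}_2\le R(t),\qquad\norm{\sigma(t)}_1\le C\min\{1,R(t)\},\qquad\int_0^t\norm{r}_4^2\,ds\le C\tau R(t)^2,\label{e1}\\
\tau^{3/5}\norm{\nabla\chi(t)}_\infty+\tau^{7/5}\norm{\Delta\chi(t)}_\infty\le C\min\{1,R(t)\},\label{e2}\\
\norm{\chi(t)U(t)}_2\le CR(t)\log\tau,\label{e3}\\
\norm{F(t)}_2\le Ca(t)\norm{\psi(t)}_\eps+C\tau^{-11/10}R(t).\label{e4}
\end{gather}
\end{proposition}

\begin{proof}
Since $v$ is real and $r\in C(I,H^1)\cap C^1(I,H^{-1})$, equation \eqref{req} gives $\frac{d}{dt}\norm{r}_2^2\le2\norm{r}_2\norm{F}_2$. This proves the first bound in \eqref{e1}. The second follows from $\sigma=|u|^2-|A|^2$ and mass conservation.

For the third, let $I'\subset[0,t]$ be an interval of length at most $\delta\le1$. The Strichartz estimates \cite[Theorem~2.3.3]{Caz} for the admissible pairs $(4,3)$ and $(8/3,4)$ give
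\[
\norm{r}_{L^4(I',L^3)}+\norm{r}_{L^{8/3}(I',L^4)}\le CR(t)+C\norm{vr}_{L^1(I',L^2)}\le CR(t)+C\delta^{3/4}\norm{r}_{L^4(I',L^3)},
\]
where we used \eqref{apriori}. The left side is finite because $r\in C(I,H^1)$. For a small $\delta$, independent of $\eps$ and $t$, the last term can be absorbed. Thus $\int_{I'}\norm{r}_4^2\,ds\le CR(t)^2$, and $[0,t]$ is covered by at most $C\tau$ such intervals.

The bounds \eqref{e2} and \eqref{e3} concern only case (G). By \eqref{chi} and \eqref{kernel},
\[
\norm{\nabla\chi}_\infty\le\frac C\tau\int_0^t(1+s)^{-3/5}\norm{\sigma}_1\,ds,\qquad
\norm{\Delta\chi}_\infty\le\frac C{\tau^2}\int_0^t(1+s)^{-2/5}\norm{\sigma}_1\,ds,
\]
which proves \eqref{e2}. For $\lambda=(1+s)/\tau$, Lemma~\ref{lm:basic}~(iii) and \eqref{decay} give
\[
\sup_y\big\|\,|\lambda\cdot{}-y|^{-1}U(t)\big\|_2\le C(\lambda\tau)^{-1}=C(1+s)^{-1}.
\]
So $\norm{\chi U}_2\le C\int_0^t(1+s)^{-1}\norm{\sigma}_1\,ds$ by Minkowski's inequality, and \eqref{e3} follows.

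It remains to estimate \eqref{res}, where we use $|\nabla S|^2\le2|\nabla\theta|^2+2|\nabla\chi|^2$. By \eqref{theta} and Lemma~\ref{lm:eps}~(i), the terms containing $\psi$ or $\theta$ are bounded in $L^2$ by
\[
Ca(t)\big(\norm{Q\psi}_2+\norm{\nabla\theta}_2+\norm{\Delta\theta}_2+\norm{\nabla\theta}_4^2\big)\le Ca(t)\norm{\psi}_\eps .
\]
By \eqref{e2}, the terms $U\Delta\chi$ and $U|\nabla\chi|^2$ are bounded by $C\tau^{-6/5}R$. In case (G), we obtain from \eqref{Gterm}, \eqref{kernel} and Proposition~\ref{prop:disp}~(ii) that
\[
\norm{G}_2\le C\tau^{-8/5}\log^4(1+\tau)\,R+\norm{\gamma-\gamma_t}_2\norm{\sigma}_1\norm{U}_\infty\le C\tau^{-11/10}R .
\]
In case (L), $\tau$ is bounded and $\norm{hU}_2\le C\norm{\sigma}_1$ by Lemma~\ref{lm:basic}~(iii). This proves \eqref{e4}.
\end{proof}

Next we consider the field. For a continuous function $f$ of time, let
\begin{equation}\label{K1}
\cK f(t):=f(t)-e^{-it/\eps}f(0)-\frac i\eps\int_0^te^{-i(t-s)/\eps}f(s)\,ds .
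\end{equation}
If $f$ is $C^1$ or $C^2$, respectively, integration by parts gives
\begin{align}
\cK f(t)&=\int_0^te^{-i(t-s)/\eps}f'(s)\,ds\label{K2}\\
&=-i\eps\Big(f'(t)-e^{-it/\eps}f'(0)-\int_0^te^{-i(t-s)/\eps}f''(s)\,ds\Big).\label{K3}
\end{align}
Solving the second equation in \eqref{first}, we obtain
\begin{equation}\label{psieq}
\psi(t)=e^{-it/\eps}\psi(0)-\cK V(t)-\cK h(t).
\end{equation}
The essential point of the next estimate is that it is linear in $R$, with a power of $\tau$ below $1/2$.

\begin{proposition}\label{prop:field}
For all $t\in I$ we have $\norm{\psi(t)}_\eps\le C\tau^{3/7}R(t)$.
\end{proposition}

\begin{proof}
We know that $\norm{\psi(0)}_\eps\le C\mu$. By \eqref{K3}, Lemma~\ref{lm:V} and \eqref{decay}, $\norm{\cK V}_\eps\le\eps\norm{\cK V}_X\le C\eps^2$. To estimate $\cK h(t)$, we fix $t$ and split the wave numbers at $\kappa:=\tau^{-2/5}\le1$.

For $0<|k|\le\kappa$ we use \eqref{K2}. By the continuity equation, $\widehat h(s,k)$ is $C^1$ in $s$, and $|\partial_s\widehat h|\le|k|^{-1}|\widehat{j[u]}-\widehat{j[U]}|$. Now
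\[
j[u]-j[U]=2\im\big(\ol r\,\nabla u-r\nabla\ol A\big)+2\nabla\im(\ol Ar)+2|U|^2\nabla S .
\]
The functions $u$ and $A$ are bounded in $H^1$ by \eqref{apriori}, \eqref{theta} and \eqref{e2}. Therefore, for $|k|\le1$ and $s\le t$,
\[
\big|\widehat{j[u]}-\widehat{j[U]}\big|\le C\big(\norm{r}_2+\norm{\nabla\chi}_\infty+\norm{\nabla\theta}_2\big)\le C(R(t)+\eps).
\]
Since $m_\eps\le\sqrt2\,\eps|k|$ in this range and $\eps^2\le R$, we get $m_\eps|\partial_s\widehat h|\le CR(t)$. Hence
\[
\big\|m_\eps\widehat{\cK h}(t)\big\|_{L^2(|k|\le\kappa)}\le C\kappa^{3/2}\,tR(t)\le C\tau^{2/5}R(t).
\]

For $|k|>\kappa$ we use \eqref{K1}. The boundary terms satisfy $\norm{h(t)}_\eps+\norm{h(0)}_\eps\le CR(t)$ by Lemma~\ref{lm:eps}~(ii). In the integral we have $\eps^{-1}m_\eps|\widehat h|\le(1+|k|^{-1})|\widehat\sigma|$ and $\sigma=2\re(\ol Ar)+|r|^2$. For the linear term we bound $1+|k|^{-1}$ by $2/\kappa$. For the quadratic term we use that $|k|^{-1}$ is square integrable on the unit ball. This gives
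\[
\big\|(1+|k|^{-1})\widehat\sigma\big\|_{L^2(|k|>\kappa)}\le C\big(\kappa^{-1}\norm{U}_\infty\norm{r}_2+\norm{r}_4^2+\norm{r}_2^2\big).
\]
By \eqref{decay} and \eqref{e1}, the integral of the right side over $[0,t]$ is at most $C(\tau^{2/5}R+\tau R^2)$.

Altogether $\norm{\psi}_\eps\le C(\tau^{2/5}R+\tau R^2)$. Energy conservation provides the second bound $\norm{\psi}_\eps\le C\eps^{1/2}$, see \eqref{theta}. Combining the two yields
\[
\norm{\psi}_\eps\le C\tau^{2/5}R+C\min\{\eps^{1/2},\tau R^2\}.
\]
Finally, since $\eps^2\le R$,
\[
\min\{\eps^{1/2},\tau R^2\}\le(\eps^{1/2})^{4/7}(\tau R^2)^{3/7}=(\eps^2)^{1/7}\tau^{3/7}R^{6/7}\le\tau^{3/7}R .\qedhere
\]
\end{proof}

\subsection{Approximation result for all times}

We can now prove the main result. Theorem~\ref{thm:intro} follows from it, because Lemma~\ref{lm:eps}~(ii) gives $\mu\le C\eps^p$ in each of the cases (a)--(c).

\begin{theorem}\label{thm:main}
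Assume {\rm(G)} or {\rm(L)}, and let $C_1>0$. There is a constant $C$ such that, for all $\eps\in(0,1]$, all solutions of \eqref{first} satisfying \eqref{data}, and all $t\in I$,
\begin{gather}
\norm{u(t)-e^{i\chi(t)}U(t)}_2+\big\||u(t)|^2-|U(t)|^2\big\|_1+\tau^{3/5}\norm{\nabla\chi(t)}_\infty\le C\mu,\label{m1}\\
\norm{u(t)-U(t)}_2\le C\mu\log(2+t).\label{m2}
\end{gather}
Moreover, with $\nu:=\norm{\nabla(u(0)-U(0))}_2+\norm{\nabla Z(0)}_2$,
\begin{equation}\label{m3}
\norm{\nabla(u(t)-e^{i\chi(t)}U(t))}_2+\norm{\nabla Z(t)}_2\le C(\nu+\mu^{1/2}).
\end{equation}
Here $\chi$ is given by \eqref{chi} in case {\rm(G)}, and $\chi=0$ in case {\rm(L)}.
\end{theorem}

In particular, in case (c) of Theorem~\ref{thm:intro} with $u(0)=U(0)$, both $\norm{u-e^{i\chi}U}_{H^1}$ and $\norm{\nabla(v-V)}_2$ are $O(\eps)$ uniformly in $t\ge0$.

\begin{proof}
By \eqref{e4} and Proposition~\ref{prop:field},
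\[
R'(t)=\norm{F(t)}_2\le C\big(\tau^{3/7}a(t)+\tau^{-11/10}\big)R(t).
\]
The coefficient is integrable over $I$ by \eqref{decay}, so $R(t)\le CR(0)\le C\mu$. The phase $\theta$ can be removed, since
\[
\norm{(e^{i\theta}-1)U}_2\le\norm{\theta}_6\norm{U}_3\le C\norm{\psi}_\eps\,\tau^{-1/2}\le C\mu .
\]
Now \eqref{m1} follows from \eqref{e1} and \eqref{e2}, and then \eqref{m2} follows from \eqref{e3}.

To prove \eqref{m3}, let $f$ and $g$ range over bounded subsets of $H^1$ and $H^2$, respectively. Lemma~\ref{lm:basic}~(ii) gives $\norm{\nabla\Delta^{-1}(|f|^2-|g|^2)}_2\le C\norm{f-g}_2$. Together with
$\norm{\nabla f}_2^2=\norm{\nabla g}_2^2+\norm{\nabla(f-g)}_2^2-2\re\langle\Delta g,f-g\rangle$,
this implies
\[
\big|\cE(f)-\cE(g)-\norm{\nabla(f-g)}_2^2\big|\le C\norm{f-g}_2 .
\]
We apply this at the times $0$ and $t$ with $f=u$ and $g=e^{i\chi}U$, which is bounded in $H^2$ by \eqref{e2}. We also have $|\cE(e^{i\chi}U)-\cE(U)|\le C\norm{\nabla\chi}_\infty\le C\mu$. Conservation of $\cE(U)$ and of $\cE(u)+\frac12\norm{\nabla\psi}_2^2$ therefore gives
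\[
\norm{\nabla(u-e^{i\chi}U)(t)}_2^2+\tfrac12\norm{\nabla\psi(t)}_2^2\le\norm{\nabla(u-U)(0)}_2^2+\tfrac12\norm{\nabla\psi(0)}_2^2+C\mu .
\]
Since $Z=\psi+h$ and $\norm{\nabla h}_2\le C\norm{u-e^{i\chi}U}_2\le C\mu\le C\mu^{1/2}$, this proves \eqref{m3}.
\end{proof}

\subsection{Approximation result in stronger norms}

On bounded intervals the same ansatz works in $H^2$, and it identifies the oscillating part of the field.

\begin{theorem}\label{thm:strong}
Assume {\rm(L)} and let $C_1>0$. There are $\eps_0,C_2>0$ such that, if $\eps\le\eps_0$ and
\[
\norm{u(0)-U(0)}_{H^2}+\norm{Z(0)}_{\eps,2}\le C_1\eps,
\]
then for all $t\in[0,T_0]$
\[
\norm{u(t)-U(t)}_{H^2}+\norm{Z(t)-e^{-it/\eps}Z(0)}_Y\le C_2\eps .
\]
\end{theorem}

By Lemmas~\ref{lm:basic} and \ref{lm:eps}, the condition on $Z(0)$ holds if $\norm{Z(0)}_Y=O(\eps)$. In that case we recover \cite[Theorem~1.1]{GSS}. It also holds if merely $\norm{\nabla Z(0)}_{H^3}=O(1)$.

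\begin{proof}
By Lemma~\ref{lm:eps}~(iii), $\norm{Z(0)}_X\le C_1$. By Lemma~\ref{lm:basic}, the nonlinearity of \eqref{first} is Lipschitz on bounded subsets of $H^2\times X$. So the solution stays in this space as long as its norm there is bounded. Let $d(t):=\sup_{s\le t}\norm{u(s)-U(s)}_{H^2}$. We work on any subinterval $[0,T]$ of $I$ on which the solution is continuous in $H^2\times X$ and $d\le1$. The constants below do not depend on $T$.

From $\partial_t|u|^2=-2\im(\ol u\Delta u)$ we get $\norm{\sigma}_{L^1\cap H^2}+\norm{\partial_t\sigma}_{L^1\cap L^2}\le Cd$. Hence
\[
\norm{h}_Y+\norm{\partial_th}_Y+\norm{\nabla h}_{H^3}\le Cd .
\]
In \eqref{psieq} we use \eqref{K3} for $V\in C^2(I,Y)$ and \eqref{K2} for $h$. This gives
\begin{equation}\label{ZY}
\norm{Z(t)-e^{-it/\eps}Z(0)}_Y\le C(\eps+d(t)).
\end{equation}
In particular $z$, $v$ and $\psi$ are bounded in $X$, and $\norm{\theta}_X\le C\eps$. By Lemma~\ref{lm:basic}~(i) and the exponential series, multiplication by $e^{i\theta}-1$ has norm at most $C\eps$ on $H^2$. Thus $\norm{r-(u-U)}_{H^2}\le C\eps$.

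We use \eqref{psieq} again, now with \eqref{K2} for $V$ and \eqref{K1} for $h$. Since $\nabla\partial_tV$ is bounded in $H^3$, Lemma~\ref{lm:eps}~(iii) gives
\[
\norm{\psi(t)}_{\eps,2}\le C(\eps+d(t))+\int_0^t\big(\eps\norm{\nabla\partial_sV}_{H^3}+\norm{\nabla h}_{H^3}\big)\,ds\le C(\eps+d(t)).
\]
Moreover $\norm{Q\psi}_{H^2}+\norm{\nabla\theta}_{H^3}\le2\norm{\psi}_{\eps,2}$. As $H^2$ is an algebra, \eqref{res} with $\chi=0$ yields $\norm{F}_{H^2}\le C(\eps+d)$. Duhamel's formula for \eqref{req} and the bound $\norm{vr}_{H^2}\le C\norm{r}_{H^2}$ now give
\[
d(t)\le C\eps+C\int_0^td(s)\,ds,
\]
so that $d\le C\eps$. If $\eps_0$ is small, then $d\le1/2$, and a continuity argument allows $T=T_0$. The estimate for $Z$ follows from \eqref{ZY}.
\end{proof}

\section{Concluding remarks}

We finish by discussing the sharpness of these results. For a family of solutions $(u_\eps,z_\eps)$, let $e_\eps:=\sup_{t\le T_0}\norm{u_\eps(t)-U(t)}_2$.

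\begin{proposition}\label{prop:opt}
\begin{itemize}
\item[(i)] Assume {\rm(L)} and $U\partial_t^2V\not\equiv0$. Then $\liminf_{\eps\to0}\eps^{-2}e_\eps>0$ for every family of solutions satisfying \eqref{data}.
\item[(ii)] Assume {\rm(L)}, and let $u_\eps(0)=U(0)$ and $Z_\eps(0)=\zeta$, where $\zeta\in\dot H^1$, $\nabla\zeta\in H^3$ and $\zeta U(0)\ne0$. Then $\liminf_{\eps\to0}\eps^{-1}e_\eps>0$.
\item[(iii)] Let $U(0)\neq0$ be small in $\Sigma$ and let $C_1$ be large. Then there is no constant $C$ such that $\sup_{t\ge0}\norm{u(t)-U(t)}_2\le C\mu$ for all $\eps\in(0,1]$ and all solutions satisfying \eqref{data}.
\end{itemize}
\end{proposition}

\begin{proof}
We have $(v-V)U=(i\partial_t+\Delta-v)(u-U)$. So for $g\in C_c^\infty((0,T_0)\times\R^3)$, \eqref{apriori} gives
\begin{equation}\label{test}
\Big|\iint(v-V)Ug\,dx\,dt\Big|\le Ce_\eps\sup_t\big(\norm{\partial_tg}_2+\norm{g}_{H^2}\big).
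\end{equation}

(i) By \eqref{p2}, $v-V=h-\eps^2\partial_t^2v$, and $\norm{h}_6\le Ce_\eps$. Hence $\eps^2|\iint v\,\partial_t^2(Ug)|\le C_ge_\eps$. Suppose that $e_\eps=o(\eps^2)$ along a sequence. Then $v\to V$ in distributions, and so weakly-$*$ in $L^\infty(I,L^6)$. It follows that $\iint(\partial_t^2V)Ug=0$ for all $g$, a contradiction.

(ii) By Theorem~\ref{thm:strong}, $v-V=\re(e^{-it/\eps}\zeta)+O(\eps)$ uniformly on $I\times\R^3$. Choose $g$ with $\iint\zeta Ug\ne0$ and apply \eqref{test} to $e^{it/\eps}g$. The left side tends to $\frac12|\iint\zeta Ug|$, and the right side is at most $C_ge_\eps/\eps$.

(iii) Let $w$ be as in \eqref{weq} with $T=1$. By \eqref{wH4}, $\tau^{-2}\Delta w=O(\tau^{-3/2})$ in $L^2$. Therefore $|w|^2=n+O(\tau^{-1/2})$ in $L^1\cap L^2$ for some $n\ge0$. The derivative of $\tau^{i\Delta^{-1}n}w$ is then $O(\tau^{-3/2})$ in $L^2$, so this function has a limit $w_\infty$ with $|w_\infty|^2=n$.

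The same holds for the dispersive solution with $\tilde U(0)=(1+\delta)U(0)$, where $\delta>0$ is small. With $\Phi:=\Delta^{-1}(n-\tilde n)$ we obtain
\[
\norm{U(t)-\tilde U(t)}_2=\norm{\tau^{-i\Phi}w_\infty-\tilde w_\infty}_2+o(1)\qquad(t\to\infty).
\]
When we square and average over $\log\tau\in[0,L]$ with $L\to\infty$, the cross term vanishes on $\{\Phi\ne0\}$. On $\{\Phi=0\}$ we have $n-\tilde n=\Delta\Phi=0$ almost everywhere, because $\Phi\in H^2_{\rm loc}$. Thus
\[
\sup_t\norm{U(t)-\tilde U(t)}_2^2\ge\int_{\{\Phi\ne0\}}(n+\tilde n)\,dx\ge\norm{n-\tilde n}_1\ge2\delta\norm{U(0)}_2^2 .
\]
Take $u_\eps(0)=\tilde U(0)$ and $z_\eps(0)=\Delta^{-1}|\tilde U(0)|^2$. Theorem~\ref{thm:main}, applied to $\tilde U$, gives $u_\eps(t)\to\tilde U(t)$ in $L^2$ for each $t$. So $\liminf_{\eps\to0}\sup_t\norm{u_\eps(t)-U(t)}_2\ge\sqrt{2\delta}\,\norm{U(0)}_2$, whereas $\mu\le C\delta+\eps^2$. Letting $\delta\to0$ proves the claim.
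\end{proof}

The condition in (i) holds for almost every Galilean boost $e^{i(c\cdot x-|c|^2t)}U(t,x-2ct)$ of any solution $U\neq0$, and boosts of dispersive solutions are dispersive. Indeed, at $t=0$ the boost replaces $\partial_t^2V$ by $(\partial_t-2c\cdot\nabla)^2V$. At a point where $U(0,x)\ne0$ this is a nonzero polynomial in $c$, since its Laplacian in $c$ equals $8|U(0,x)|^2$. Part (ii) applies to the unpolarized medium, $\zeta=-V(0)$, whenever $U(0)\ne0$.

We do not claim that the exponent $1/2$ in Theorem~\ref{thm:intro}~(a), or the logarithm in \eqref{m2}, is optimal. For solutions that do not disperse, such as moving solitary waves, our results cover bounded time intervals only.

\end{document}
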